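\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sF}{\mathscr F}
\newcommand{\Mbar}{\overline{\mathcal M}{}^{\mathrm{ASD}}_a(c)}
\newcommand{\Uss}{U^{\mathrm{ss}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kh}{\mathrm{kh}}

\begin{document}

\title[A short proof of the continuity theorem]
{A short proof of the continuity theorem for families of sheaves on
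Gauduchon surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchdahl, Teleman and Toma showed that a flat family of rank 2 torsion-free
sheaves on a Gauduchon surface maps its semi-stable locus continuously to the
Donaldson--Uhlenbeck compactification. We give a short proof of this theorem
in its full generality. A single argument covers stable and properly
semi-stable sheaves. Its ingredients are the maximum principle, the local
criterion for flatness, and the degree of a map between 3-spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact complex surface with a Gauduchon metric, the Kobayashi--Hitchin
correspondence identifies instantons with polystable holomorphic bundles
(\cite{Do}, \cite{Bu1}, \cite{LY}, \cite{LT}). Both kinds of object can
degenerate. The curvature of an instanton can concentrate at points, and a
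bundle can specialise to a sheaf with singularities. To describe the
Donaldson--Uhlenbeck compactification by complex geometry, one has to know
that these two kinds of degeneration match.

For projective surfaces this is the work of Li \cite{Li} and Morgan
\cite{Mo}. On a non-K\"ahlerian surface the semi-stable members of a family
need not form an open set, or even a complex space, and no Gieseker moduli
space is available. Buchdahl, Teleman and Toma \cite{BTT} proved nevertheless
that every flat family of rank 2 torsion-free sheaves defines a continuous
map from its semi-stable locus to the compactification. They applied this
theorem to class VII surfaces in \cite{BTT2}.

Their proof has two independent halves. Sequences of properly semi-stable
sheaves are treated with Douady and Barlet spaces, Hironaka's flattening
theorem and Flenner's representability theorem. For sequences of stable
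sheaves they construct a limit morphism by means of an estimate on annuli, and
then refer to \cite[Sections 4.2.2, 4.2.3]{Mo} to identify the limit. We know
of no other proof for Gauduchon surfaces. There are later continuity theorems
in arbitrary rank, under stronger assumptions on the manifold. Greb, Sibley,
Toma and Wentworth \cite{GSTW} treat projective manifolds, using Quot schemes
and a singular Bott--Chern formula. Zhou \cite[Theorem 1.3]{Zh} treats
K\"ahler surfaces and the closure of the stable locally free locus, using
weighted $L^2$-estimates and Douady's deformation theory.

The proof given here uses none of these tools, and it does not require a
desingularisation of the base. It rests on two observations.
\begin{enumerate}
\item Every semi-stable sheaf has a non-zero morphism to its associated
polystable bundle. To pass to the limit in such morphisms, it is enough to
apply the maximum principle to the images of \emph{local generators of the
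family}.
\item Any such morphism, \emph{whether its rank is one or two}, computes the
cycle associated with the sheaf, by one and the same formula involving degrees
on small spheres.
\end{enumerate}
Together they remove the need to treat stable and properly semi-stable
sequences separately.

The general strategy of rescaling intertwining maps and applying stability to
their limit goes back to Donaldson \cite{Do}, and is followed in \cite{Mo},
\cite{Bu2} and \cite{BTT}. The maximum principle is applied on balls around
bubbling points in \cite[Lemma 2.1]{Bu2}, there to complex gauge
transformations. Our local generators play the part which global sections play
in \cite{Li} and \cite{GSTW}. The idea of comparing multiplicities through
degrees on small spheres is taken from \cite{Mo}; see \cite[Section 4]{CS} for
a Chern--Simons version. In particular Lemma \ref{flat} is a form of
\cite[Lemma 4.2.2]{Mo}, and we prove it in full. The case of stable
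deformations of a Serre extension is also the subject of a note by Schnell
\cite{Sch}.

Section \ref{CTsec} states the theorem and reduces it to two propositions.
The first identifies the limit instanton and is proved in section \ref{Psec}.
The second identifies the limit cycle and is proved in section \ref{Csec}.
The appendix contains two standard lemmas.

\section{The continuity theorem}\label{CTsec}

Let $(X,g)$ be a compact connected Gauduchon surface, and let $\cD$ be a
Hermitian holomorphic line bundle on $X$ with Chern connection $a$. Stability
always means slope stability with respect to $g$. A \emph{ball} is a closed
ball in a holomorphic chart of $X$. A \emph{cycle} is a finite sum of points
of $X$ with non-negative integer coefficients, regarded as a measure. For a
0-dimensional subspace $Z\subset X$ we write $[Z]$ for its cycle.

An \emph{instanton} is a unitary connection $A$ on a Hermitian 2-bundle $V$
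with determinant $\cD$, such that $\det A=a$ and the trace-free part $F_A^0$
of the curvature is anti-self-dual. Its second Chern form is
$$c_2(A)=\frac1{8\pi^2}|F_A^0|^2\,\mathrm{vol}_g+\frac14c_1(a)^2 .$$
For $c\in\Z$, the Donaldson--Uhlenbeck compactification $\Mbar$ consists of
the pairs $([A],\tau)$, where $[A]$ is the class of an instanton modulo
unitary isomorphisms of determinant 1, and $\tau$ is a cycle with
$c_2(V)+\tau(X)=c$. The statement of the theorem relies on the following two
results, and they are all that we need from gauge theory.

\smallskip\noindent
\emph{The Kobayashi--Hitchin correspondence} (\cite{Bu1}, \cite{LY},
\cite{LT}). The map $\kh:[A]\mapsto[(V,\bar\partial_A)]$ is a bijection from
classes of instantons to isomorphism classes of polystable 2-bundles with
determinant isomorphic to $\cD$.

\smallskip\noindent
\emph{Uhlenbeck compactness} (\cite[Section 4.4]{DK}). Every sequence in
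$\Mbar$ has a convergent subsequence. Convergence
$([A_n],\sigma_n)\to([A],\tau)$ means that, with $V_n$, $V$ the underlying
bundles:
\begin{itemize}
\item[(U1)] there are unitary isomorphisms $\rho_n:V\to V_n$ of determinant 1
over $X\setminus\supp\tau$ such that $\rho_n^*A_n\to A$ smoothly on compact
subsets;
\item[(U2)] $c_2(A_n)+\sigma_n\to c_2(A)+\tau$ weakly as measures.
\end{itemize}

\begin{dt}\label{inv}
Let $\cF$ be a semi-stable torsion-free sheaf of rank 2 on $X$. Its bidual
$\cE$ is a semi-stable bundle. Put
$\ell(\cF):=\sum_x\dim_\C(\cE/\cF)_x\cdot x$.
\begin{itemize}
\item If $\cE$ is stable, put $P(\cF):=\cE$ and $\sigma(\cF):=\ell(\cF)$.
\item Otherwise choose an exact sequence
\begin{equation}\label{dest}
0\to\cL\to\cE\to\cM\otimes\cI_Z\to0
\end{equation}
with $\cL$, $\cM$ line bundles of equal degree and $Z$ finite. Put
$P(\cF):=\cL\oplus\cM$ and $\sigma(\cF):=\ell(\cF)+[Z]$.
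\end{itemize}
\end{dt}

In both cases $c_2(P(\cF))+\sigma(\cF)(X)=c_2(\cF)$. Since a non-zero
effective divisor has positive degree, we have:
\begin{equation}\label{deg}
\text{a non-zero morphism between line bundles of equal degree is invertible.}
\end{equation}

\begin{re}\label{well}
The cycle $\sigma(\cF)$ and the isomorphism class of $P(\cF)$ do not depend on
the choice of \eqref{dest}. Indeed, let $\cL'\subset\cE$ come from a second
choice. If $\cL'\to\cM$ vanishes, then $\cL'=\cL$ by \eqref{deg}. If not, it
is an isomorphism, so $\cE=\cL\oplus\cL'$, and both choices give $\cE$ and
$\ell(\cF)$. In particular $P(\cF)\simeq\cE$ and $\sigma(\cF)=\ell(\cF)$
whenever $\cE$ is polystable.

There is always a non-zero morphism $\cE\to P(\cF)$: the identity in the first
case, and the composition $\cE\to\cM\subset\cL\oplus\cM$ in the second.
\end{re}

\begin{thry}[Buchdahl--Teleman--Toma \cite{BTT}]\label{CT}
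Let $U$ be a complex space and $\sF$ a coherent sheaf on $U\times X$, flat
over $U$. Suppose that every restriction $\cF_u:=\sF|_{\{u\}\times X}$ is
torsion-free of rank 2, with $\det\cF_u\simeq\cD$ and $c_2(\cF_u)=c$. Let
$\Uss\subset U$ be the set of points $u$ for which $\cF_u$ is semi-stable,
with the subspace topology. Then the map
$$\Phi:\Uss\to\Mbar,\qquad
\Phi(u):=\big(\kh^{-1}[P(\cF_u)],\,\sigma(\cF_u)\big)$$
is continuous.
\end{thry}

In \cite{BTT} the space $U$ is reduced and the rank condition is imposed on
$\sF$. By Lemma \ref{res}(1), the fibres then have rank 2.

\begin{proof}
Since $\Uss$ is first countable, it suffices to show that every sequence
$u_n\to u$ in $\Uss$ has a subsequence along which $\Phi(u_n)\to\Phi(u)$. By
compactness we may assume that $\Phi(u_n)=([A_n],\sigma_n)$ converges to some
point $([A],\tau)$. Proposition \ref{limit} and Lemma \ref{shape} give
$\kh[A]=[P(\cF_u)]$, and Proposition \ref{cycle} gives $\tau=\sigma(\cF_u)$.
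\end{proof}

We keep this sequence, and the maps $\rho_n$ of (U1), for the rest of the
paper. Let $\cV_n$, $\cV$ be the polystable bundles defined by $A_n$, $A$. For
$v\in U$ put $\cE_v:=\cF_v^{\vee\vee}$ and $\ell_v:=\ell(\cF_v)$, and write
$t_v$ for the restriction to $\{v\}\times X$ of a local section $t$ of $\sF$.
We abbreviate the subscript $u_n$ to $n$. Thus $\cV_n\simeq P(\cF_n)$ and
$\sigma_n=\sigma(\cF_n)$. Finally put
$$S:=\supp\tau\cup\supp\sigma(\cF_u).$$
This is a finite set containing the singular points of $\cF_u$. By Lemma
\ref{res}(1), the open set $\Omega\subset U\times X$ on which $\sF$ is locally
free contains $\{u\}\times(X\setminus S)$.

\section{The limit instanton}\label{Psec}

\subsection{The difficulty}

By Remark \ref{well} there are non-zero morphisms $f_n:\cE_n\to\cV_n$. We want
to rescale them so that they have a non-zero limit. If we normalise them on
the complement of small balls around $S$, we need a bound inside the balls as
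well. There the family provides no well-behaved metric on $\cE_n$ with which
to measure $f_n$; this is the reason for the annulus estimate in \cite{BTT}.
However, if $t$ is a local section of $\sF$, then $f_n(t_n)$ is a holomorphic
section of $\cV_n$ on the \emph{whole} ball, and estimating it involves only
the instanton $A_n$.

\subsection{The proof}

\begin{pr}\label{limit}
After passing to a subsequence, there are non-zero morphisms
$f_n:\cE_n\to\cV_n$ and $f:\cE_u\to\cV$ such that
\begin{equation}\label{conv}
\rho_n^{-1}f_n(t_n)\to f(t_u)\quad\text{locally uniformly}
\end{equation}
for every holomorphic section $t$ of $\sF$ defined near a point of
$\{u\}\times(X\setminus S)$.
\end{pr}

\begin{proof}
Shrink $U$ around $u$, and choose a continuous Hermitian metric on the vector
bundle $\sF|_\Omega$. Choose small disjoint balls $B_x$ centred at the points
$x\in S$, such that $\sF$ is generated by finitely many sections on a
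neighbourhood of $\{u\}\times B_x$. Let $K$ be the complement in $X$ of their
interiors. For large $n$ we have $\{u_n\}\times K\subset\Omega$. Take non-zero
morphisms $f_n:\cE_n\to\cV_n$ and rescale them so that
$$\max_K|f_n|=1 .$$

Let $t$ be one of the generators near $\{u\}\times B_x$. On
$\partial B_x\subset K$ we have $|f_n(t_n)|\le|t_n|$, which is bounded
independently of $n$. By the maximum principle (Lemma \ref{max}), the sections
$f_n(t_n)$ are uniformly bounded on all of $B_x$. Near any point $(u,y)$ with
$y\in B_x\setminus\{x\}$, two of the generators form a frame of $\sF$. Hence
the sequence $|f_n|$ is locally uniformly bounded on $X\setminus S$.

Now let $t$ be a member of a holomorphic frame of $\sF$ near $(u,y)$, where
$y\notin S$. The sections $w_n:=\rho_n^{-1}f_n(t_n)$ of $V$ are uniformly
bounded near $y$, and by (U1)
$$\bar\partial_Aw_n=(A-\rho_n^*A_n)^{0,1}\,w_n\to0$$
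uniformly near $y$. By the interior estimate for $\bar\partial_A$ and the
Arzel\`a--Ascoli theorem, a subsequence of $(w_n)$ converges uniformly near
$y$ to a holomorphic section of $\cV$. Cover $X\setminus S$ by countably many
such neighbourhoods and take a diagonal subsequence. The transition matrices
between frames are continuous on $\Omega$, so the limits define a morphism
$f:\cE_u\to\cV$ over $X\setminus S$ satisfying \eqref{conv}. As the $\rho_n$
are unitary and $K$ is a compact subset of $X\setminus S$, we have
$\max_K|f|=1$, so $f\neq0$. By Hartogs' theorem $f$ extends to $X$.
\end{proof}

\begin{lm}\label{shape}
Let $\cF$ and $\cE$ be as in Definition \ref{inv}, let $\cV$ be a polystable
2-bundle with $\det\cV\simeq\det\cE$, and let $f:\cE\to\cV$ be non-zero. Then
one of the following holds.
\begin{enumerate}
\item $f$ is an isomorphism.
\item There are a sequence \eqref{dest} and an isomorphism
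$\cV\simeq\cL\oplus\cM$ under which $f$ becomes the composition
$\cE\to\cM\otimes\cI_Z\subset\cL\oplus\cM$.
\end{enumerate}
In both cases $\cV\simeq P(\cF)$.
\end{lm}

\begin{proof}
We can regard $\det f$ as a holomorphic function on $X$, so it is constant. If
it is non-zero we are in case (1), and $\cV\simeq P(\cF)$ by Remark
\ref{well}. Otherwise $f$ has generic rank 1. Its kernel is a line bundle
$\cL$, and its image is $\cM\otimes\cI_Z$, with $Z$ finite and $\cM$ a line
bundle such that $\cL\otimes\cM\simeq\det\cE$. The inclusion of the image
extends to $\cM\to\cV$. By the semi-stability of $\cE$ and $\cV$, both
$\deg\cL$ and $\deg\cM$ are at most $\frac12\deg\cE$, so both are equal to it.
Thus $\cV$ is not stable, and is a sum of two line bundles of this degree. By
\eqref{deg}, $\cM$ projects isomorphically to one of them. So $\cM$ is a
direct summand of $\cV$, with complement $\det\cV\otimes\cM^{-1}\simeq\cL$.
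\end{proof}

\section{The limit cycle}\label{Csec}

\subsection{The difficulty}

Over a small sphere, the family identifies $\cE_u$ with $\cE_n$, and $\rho_n$
identifies $\cV$ with $\cV_n$. We shall see that the degrees of these
identifications measure the singularities acquired by the sheaves and the
curvature lost by the instantons. One would like to compare them using the
degrees of $f_n$ and $f$, but a morphism of rank 1 has no degree. Instead we
evaluate the morphisms on a single section $s$, and compare the degrees of $s$
and of its image. This makes sense in both cases of Lemma \ref{shape}.

\subsection{The proof}

Let $E$ be a complex 2-bundle on a ball $B$, and let $s$ be a continuous
nowhere vanishing section of $E|_{\partial B}$. The \emph{Euler number}
$e(E,s)$ is the degree of $s/|s|:S^3\to S^3$ in any trivialisation of $E$ over
$B$. Equivalently, it counts with signs the zeros of a generic extension of
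$s$ to $B$. We use three standard properties.
\begin{itemize}
\item[(E1)] $e(E,s)$ is a homotopy invariant of $s$. In particular it is
unchanged by small perturbations, and $e(E,s)=e(E,s')$ if $s$ and $s'$ are
linearly independent at every point of $\partial B$.
\item[(E2)] If $E$ and $s$ are holomorphic near $B$, then $e(E,s)$ is the
length of the zero scheme of $s$ in $B$ \cite[Chapter 5, Section 2]{GH}.
\item[(E3)] Let $E'$ be a second 2-bundle on $B$, and let
$\phi:E|_{\partial B}\to E'|_{\partial B}$ be an isomorphism. Then
$$d(\phi):=e(E',\phi s)-e(E,s)$$
does not depend on $s$. Indeed, counting zeros shows that it is the second
Chern number of the bundle on $S^4=B\cup(-B)$ obtained by gluing $E'$ to $E$
along $\phi$.
\end{itemize}

\begin{lm}\label{formula}
In the situation of Lemma \ref{shape}, let $B$ be a ball and let $s$ be a
continuous section of $\cE|_{\partial B}$ such that $fs$ vanishes nowhere.
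Then
\begin{equation}\label{F}
\sigma(\cF)(B)=\ell(\cF)(B)+e(\cE,s)-e(\cV,fs).
\end{equation}
Such a section exists if $\partial B\cap\supp\sigma(\cF)=\emptyset$.
\end{lm}

\begin{proof}
If $f$ is an isomorphism, then $\sigma(\cF)=\ell(\cF)$, the two Euler numbers
are equal, and any nowhere vanishing $s$ can be used.

In case (2) of Lemma \ref{shape}, let $\lambda$ be a holomorphic generator of
$\cL$ on $B$. Regarded as a section of $\cV=\cL\oplus\cM$, it has no zeros in
$B$, and on $\partial B$ it is pointwise independent of $fs$, which lies in
$\cM$. So $e(\cV,fs)=0$ by (E1).

Now regard $\lambda$ as a section of $\cE$. In local frames the map
$\cE\to\cM$ is a row $(p,q)$ with $\cI_Z=(p,q)$, and $\lambda$ is a unit times
$(q,-p)$. So the zero scheme of $\lambda$ is $Z\cap B$. This scheme misses
$\partial B$, because $f$ vanishes at the points of $Z$ and $fs$ has no zeros.
Since $f\lambda=0$, the sections $s$ and $\lambda$ are pointwise independent
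on $\partial B$. By (E1) and (E2), $e(\cE,s)=e(\cE,\lambda)=[Z](B)$, which
gives \eqref{F}.

Finally, if $\partial B$ misses $Z$, then $\cE\to\cM$ is onto along
$\partial B$, and we can take for $s$ a continuous lift of a generator of
$\cM$.
\end{proof}

Suppose that $\{u\}\times\partial B\subset\Omega$. Using local frames of $\sF$
and a partition of unity on $\partial B$, we obtain isomorphisms
$$\psi_v:\cE_u|_{\partial B}\to\cE_v|_{\partial B}\qquad(v\text{ near }u)$$
with $\psi_u=\id$, which are continuous in $v$ as maps into the bundle
$\sF|_\Omega$.

\begin{lm}\label{flat}
Let $x\in X$, and let $B$ be a sufficiently small ball centred at $x$. Then
$d(\psi_v)=\ell_u(B)-\ell_v(B)$ for all $v$ near $u$.
\end{lm}

\begin{proof}
By Lemma \ref{res}(2) there is a resolution
$$0\to\cO^m\xrightarrow{\ R\ }\cO^{m+2}\to\sF\to0$$
near $(u,x)$ which stays exact on the fibres. Define an alternating
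$\cO$-valued pairing on $\sF$ by $t\wedge t':=\det(R,\tilde t,\tilde t')$,
where $\tilde t$, $\tilde t'$ are lifts to $\cO^{m+2}$. Its restriction to
$\cF_v$ is non-degenerate wherever $\cF_v$ is locally free. By Hartogs'
theorem it extends to a non-degenerate pairing on $\cE_v$.

Take coordinates $z_1,z_2$ centred at $x$, and a frame of $\cE_u$ near $x$.
Since $\cE_u/\cF_u$ has finite length, the section $(z_1^N,z_2^N)$ of $\cE_u$
lies in $\cF_u$ for some $N\geq1$. Lift it to a section $t$ of $\sF$ near
$(u,x)$. Let $B$ be so small that all these data are defined near
$\{u\}\times B$, and that $\cF_u$ is locally free on $B\setminus\{x\}$.

For $v$ near $u$, the section $t_v$ of $\cE_v$ has no zeros on $\partial B$,
so it has finitely many in $B$. Therefore the map $t_v\wedge{}:\cE_v\to\cO$
has kernel $\cO t_v$, and its image is the ideal of the zero scheme of $t_v$.
The kernel is contained in $\cF_v$, so
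$(t_v\wedge\cE_v)/(t_v\wedge\cF_v)\simeq\cE_v/\cF_v$. With (E2) this gives
\begin{equation}\label{len}
\dim H^0\big(B,\cO/(t_v\wedge\cF_v)\big)=e(\cE_v,t_v)+\ell_v(B).
\end{equation}

We claim that the left side is constant near $u$. The sheaves
$\cO/(t_v\wedge\cF_v)$ are the restrictions to the fibres of
$$\mathscr C:=\operatorname{coker}\big(t\wedge{}:\sF/\cO t\to\cO\big).$$
We have just seen that this morphism is injective on the fibre over $u$. By
the flatness criterion (section \ref{flatsec}), $\mathscr C$ is flat over $U$
at $(u,x)$. The support of $\mathscr C$ misses $\{v\}\times\partial B$ for $v$
near $u$, so its part in $U\times B$ is finite over a neighbourhood of $u$,
and $(u,x)$ is its only point over $u$. The direct image of $\mathscr C$ is
therefore coherent and flat at $u$, hence free near $u$. Its rank is the left
side of \eqref{len}, and the claim follows.

Since $\psi_v^{-1}t_v\to t_u$ uniformly on $\partial B$ as $v\to u$,
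properties (E1) and (E3) give $d(\psi_v)=e(\cE_v,t_v)-e(\cE_u,t_u)$ for $v$
near $u$. By \eqref{len} and the claim, this equals $\ell_u(B)-\ell_v(B)$.
\end{proof}

\begin{lm}\label{CW}
Let $B$ be a ball with $\partial B\cap\supp\tau=\emptyset$. Then
$d(\rho_n)=\tau(B)-\sigma_n(B)$ for large $n$.
\end{lm}

\begin{proof}
Let $\chi$ be a cut-off function which equals 1 near $\partial B$ and is
supported away from $\supp\tau$. By (U1), the connections
$A_n':=A+\chi\cdot(\rho_n^*A_n-A)$ converge smoothly to $A$ on $B$. Near
$\partial B$ the map $\rho_n$ identifies $A'_n$ with $A_n$, so together they
define a connection on the glued bundle of (E3). By the Chern--Weil formula
and (U2),
$$d(\rho_n)=\int_Bc_2(A_n)-\int_Bc_2(A_n')=\tau(B)-\sigma_n(B)+o(1).$$
Since $d(\rho_n)$ and $\tau(B)-\sigma_n(B)$ are integers, they are equal for
large $n$.
\end{proof}

\begin{pr}\label{cycle}
One has $\tau=\sigma(\cF_u)$.
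\end{pr}

\begin{proof}
Let $f_n$, $f$ be given by Proposition \ref{limit}. Fix $x\in X$, and a ball
$B$ centred at $x$ which is small enough for Lemma \ref{flat} and satisfies
$B\cap S\subset\{x\}$. By Lemma \ref{formula} there is a section $s$ of
$\cE_u|_{\partial B}$ such that $fs$ vanishes nowhere. Put $s_n:=\psi_ns$. By
\eqref{conv}, $\rho_n^{-1}f_ns_n\to fs$ uniformly on $\partial B$. So for
large $n$ the section $f_ns_n$ vanishes nowhere, and (E1), (E3) and Lemmas
\ref{flat}, \ref{CW} give
\begin{align*}
e(\cE_n,s_n)&=e(\cE_u,s)+\ell_u(B)-\ell_n(B),\\
e(\cV_n,f_ns_n)&=e(\cV,fs)+\tau(B)-\sigma_n(B).
\end{align*}
Apply \eqref{F} first to $f_n$ and then to $f$:
\begin{align*}
\sigma_n(B)&=\ell_n(B)+e(\cE_n,s_n)-e(\cV_n,f_ns_n)\\
&=\ell_u(B)+e(\cE_u,s)-e(\cV,fs)-\tau(B)+\sigma_n(B)\\
&=\sigma(\cF_u)(B)-\tau(B)+\sigma_n(B).
\end{align*}
Hence $\tau$ and $\sigma(\cF_u)$ have the same multiplicity at $x$.
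\end{proof}

This completes the proof of Theorem \ref{CT}.

\section{Appendix}

\subsection{Local resolutions of a flat family}\label{flatsec}

We use the following form of the flatness criterion \cite[Theorem 22.5]{Ma}.
Let $\phi:\mathscr A\to\mathscr B$ be a morphism of coherent sheaves near
$(u,x)\in U\times X$, with $\mathscr B$ flat over $U$. If the restriction of
$\phi$ to $\{u\}\times X$ is injective at $x$, then at $(u,x)$ the morphism
$\phi$ is injective and its cokernel is flat over $U$.

\begin{lm}\label{res}
Let $\sF$ be coherent near $(u,x)$ and flat over $U$.
\begin{enumerate}
\item If $\cF_u$ is free of rank $r$ at $x$, then $\sF$ is free of rank $r$
near $(u,x)$.
\item If $\cF_u$ is torsion-free of rank 2, then near $(u,x)$ there is an
exact sequence $0\to\cO^m\to\cO^{m+2}\to\sF\to0$ which stays exact on the
fibres over $U$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Lift a basis of $\cF_u$ at $x$ to a morphism $\cO^r\to\sF$. At $(u,x)$ it
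is surjective by Nakayama's lemma and injective by the criterion.

(2) Choose a local surjection $\cO^{m+2}\to\sF$, with kernel $\mathscr K$. As
$\sF$ is flat, so is $\mathscr K$, and the sequence stays exact on the fibres.
The restriction of $\mathscr K$ to $\{u\}\times X$ is the kernel of a morphism
from a free sheaf to a torsion-free one. It is therefore reflexive, hence
locally free of rank $m$, since $X$ is a smooth surface. Now apply (1) to
$\mathscr K$.
\end{proof}

\subsection{A maximum principle for holomorphic sections}

\begin{lm}\label{max}
For every ball $B$ there is a constant $C$ such that, for every instanton
$(V,A)$ and every holomorphic section $w$ of $(V,\bar\partial_A)$ near $B$,
$$\max_B|w|\le C\max_{\partial B}|w|.$$
\end{lm}

\begin{proof}
Let $\delta$ be a holomorphic frame of $\cD$ near $B$, and let $h$ be the
metric of $V$. The Chern connection $\nabla$ of $h':=|\delta|^{-1}h$ has
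curvature $F_A-\frac12F_a\,\id=F_A^0$, and $\Lambda_gF_A^0=0$ by
anti-self-duality. The Bochner formula \cite[Chapter III, Section 1]{Ko}
becomes
$$i\Lambda_g\partial\bar\partial\,|w|^2_{h'}=|\nabla w|^2_{h'}\geq0 .$$
The operator $i\Lambda_g\partial\bar\partial$ is elliptic and has no term of
order zero, so $|\delta|^{-1}|w|^2$ attains its maximum over $B$ on
$\partial B$. Take $C^2=\max_B|\delta|/\min_B|\delta|$.
\end{proof}

\end{document}
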